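\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Td{\mathbb{T}^d}
\def\div{\operatorname{div}}
\def\e{\varepsilon}
\newcommand{\cell}[1]{\langle #1\rangle_k}

\title[A short proof of non-uniqueness for the transport equation]{A short proof of non-uniqueness for the transport equation with full dimensional concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modena and Sattig proved that, when $1/p+1/\tilde p>1+1/d$, the transport equation on $\Td$ with an incompressible field in $C_tW^{1,\tilde p}_x$ can have several solutions in $C_tL^p_x$ with the same initial datum. We give a short and elementary proof of this theorem and of the approximation theorem behind it. One construction, with two parameters, covers every $d\ge2$ and every $p$, including the continuous fields obtained for $p=1$. It also applies to the transport-diffusion equation.
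\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the transport equation
\begin{equation}\label{eq:transport}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \div u=0,
\end{equation}
on $[0,T]\times\Td$, where $\Td=\R^d/\Z^d$ and $d\ge2$. Weak solutions are defined through the conservative form
\begin{equation}\label{eq:cont}
\partial_t\rho+\div(\rho u)=0,\qquad \div u=0.
\end{equation}
Our aim is a simple proof of the following result of S.~Modena and G.~Sattig \cite[Theorem 1.1]{MS}. We write $C_tY$ for $C([0,T];Y(\Td))$ and $p'$ for the dual exponent of $p$.

\begin{thm}\label{thm:nonuniq}
Suppose that $p,\tilde p\in[1,\infty)$ satisfy
\begin{equation}\label{eq:range}
\frac1p+\frac1{\tilde p}>1+\frac1d.
\end{equation}
For infinitely many divergence-free fields $u\in C_tL^{p'}\cap C_tW^{1,\tilde p}$, equation \eqref{eq:transport} has a non-zero weak solution $\rho\in C_tL^p$ with $\rho(0)=0$. When $p=1$, these fields are continuous on $[0,T]\times\Td$.
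\end{thm}

\subsection{Background}
By the theory of DiPerna and Lions \cite{DL}, solutions in $L^\infty_tL^p_x$ are unique if $u\in L^1_tW^{1,\tilde p}_x$ and $1/p+1/\tilde p\le1$. The first counterexamples with incompressible Sobolev fields are due to Modena and Sz\'ekelyhidi \cite{MSz1,MSz2}, who used convex integration and needed $d-1$ in place of $d$ in \eqref{eq:range}. The range \eqref{eq:range} was reached in \cite{MS} by letting the building blocks travel.

Bru\`e, Colombo and De Lellis \cite{BCD} then gave a shorter construction for $p>1$, which produces positive densities. Convex integration was carried beyond \eqref{eq:range} by Colombo, Colombo and Kumar \cite{CCK}. With a self-similar fixed point construction inspired by \cite{Kumar}, Bru\`e, Colombo and Kumar \cite{BCK1} obtained non-uniqueness in the larger range $1/\tilde p+(d-1)/(dp)>1$; see \cite{Rudolph} for an exposition of the case $p=1$. Outside that range, and apart from the pair $(p,\tilde p)=(1,d)$, uniqueness has recently been proved by Colombo and Sorella \cite{CS} and by Huysmans \cite{H}.

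\subsection{Flexibility of solutions and our contribution}
In \cite{MS}, Theorem \ref{thm:nonuniq} is a corollary of a stronger statement, \cite[Theorem 1.2]{MS}, which says that every smooth path of densities with zero mean is close to a solution. We prove this statement in full. Our contribution is the proof, and we do not enlarge the range of exponents.

\begin{thm}[Approximation by solutions]\label{thm:main}
Let $p\in[1,\infty)$ and $\e>0$. Let $\bar\rho$ and $\bar u$ be smooth on $[0,T]\times\Td$, with $\int_{\Td}\bar\rho(t)=0$ for all $t$ and $\div\bar u=0$. Denote by $E$ the set of times at which $\partial_t\bar\rho+\div(\bar\rho\bar u)$ vanishes identically. There is a pair $(\rho,u)$ with the following properties.
\begin{enumerate}[(i)]
\item $\rho\in C_tL^p$, $u\in C_tL^{p'}$, and $u\in C_tW^{1,\tilde p}$ for every $\tilde p\ge1$ satisfying \eqref{eq:range}. For $p=1$ the field $u$ is continuous.
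\item Equation \eqref{eq:cont} holds in the sense of distributions.
\item $\rho(t)=\bar\rho(t)$ and $u(t)=\bar u(t)$ whenever $t\in E$.
\item $\|\rho-\bar\rho\|_{C_tL^p}<\e$.
\end{enumerate}
Instead of \textup{(iv)} one may require
\begin{enumerate}[(i$'$)]
\setcounter{enumi}{3}
\item $\|u-\bar u\|_{C_tL^{p'}}<\e$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}, assuming Theorem \ref{thm:main}]
Take $\bar u=0$ and $\bar\rho=h(t)\sin(2\pi x_1)$, where $h$ is smooth, equal to $0$ near $t=0$ and equal to $1$ near $t=T$. Then $0,T\in E$. Theorem \ref{thm:main} with (iv$'$) gives a solution with $\rho(0)=0$, $\rho(T)\ne0$ and $\|u\|_{C_tL^{p'}}<\e$. Since $\rho$ is not constant in time, $u\not\equiv0$. Letting $\e\to0$ we therefore find infinitely many different fields.
\end{proof}

\subsection{Comments on the method}
We use the iteration of \cite{MSz1,MS}, in which the error $R$ of an approximate solution $(\rho_0,u_0)$ is cancelled by the product $\theta w$ of two concentrated perturbations. To cancel a component $ae_j$ of $R$, we cut the torus into small cells and gather the mass that $a/\omega$ has in each cell into a much smaller ball. We then push all the balls in the direction $e_j$ with speed $\omega$, so that their flux is $ae_j$ on average. Three choices keep the proof short.

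\begin{enumerate}[(a)]
\item \emph{All balls have the same speed, and the local size of $a$ determines their volume.} Thus $w$ needs no slowly varying amplitude and is exactly divergence-free. Each Lebesgue norm is estimated by a height times a power of a volume.
\item \emph{Cells and balls follow the flow of $u_0+\omega e_j$.} The Lipschitz constant of this flow does not depend on $\omega$, so the balls never collide. Moreover the term $\theta u_0$, which is not small for $p=1$, never appears as an error.
\item \emph{The masses are exact integrals over the cells.} Thus $\theta$ has zero mean, and the main error is small simply because translations are continuous in $L^1$.
\end{enumerate}

As a result we do not need the improved H\"older inequality, the improved antidivergence operators or the divergence correctors of \cite{MS,BCD}. We also avoid the very fast oscillation and the quadratic corrector of \cite{MS}, and the mollification and the discretisation of speeds of \cite{BCD}. No separate argument is required for $p=1$, as in \cite{MS}, or for $d=2$, as in \cite{BCD}.

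Several ingredients come from earlier work. Travelling concentrated blocks are the main idea of \cite{MS}. Moving a blob with a compactly supported incompressible field that is constant on it is done in \cite{BCD,Kumar}; the blocks of \cite{BCD} are the closest to ours. Composition with the flow of $u_0$ is used for $p=1$ in \cite{MSz2,MS}. Blocks whose radius varies along their path were used for the Euler equations in \cite{BCK2}, and that scheme was adapted to \eqref{eq:cont} in \cite{CCK}. Correcting one component of the error at a time goes back to Nash \cite{Nash}. Finally, lumping the mass of a moving cell into a particle is classical in numerical analysis \cite{Raviart}.

\subsection{Extension to diffusion and to higher regularity}
The same perturbations give the remaining results of \cite{MS}.

\begin{thm}[Diffusion and higher regularity]\label{thm:ext}
Let $L$ be a linear differential operator in $x$ with constant coefficients, of order at most $\ell$, where $\ell\ge1$. Let $p\in(1,\infty)$ satisfy $1/p'>(\ell-1)/d$. Then Theorem \ref{thm:main} holds for
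\[
\partial_t\rho+\div(\rho u)+L\rho=0,\qquad\div u=0,
\]
with $E$ defined by this equation. In addition, for all integers $m\ge0$ and all $s\in[1,\infty)$,
\[
\rho\in C_tW^{m,s}\ \text{ if }\ \frac1s>\frac1p+\frac md,
\qquad
u\in C_tW^{m,s}\ \text{ if }\ \frac1s>\frac1{p'}+\frac md.
\]
\end{thm}

\begin{rem}
For $L=-\Delta$ the hypothesis is $p'<d$, and we recover \cite[Theorem 1.3]{MS}. In \cite[Theorem 1.4]{MS} one asks for $\rho\in C_tW^{m,s}$ and $u\in C_tW^{\tilde m,\tilde s}$, assuming $1/s+1/\tilde s>1+(m+\tilde m)/d$ and $1/\tilde s>(\tilde m+\ell-1)/d$. Under these assumptions Theorem \ref{thm:ext} applies with any $p$ such that
\[
\max\Big\{1-\frac1s+\frac md,\ \frac{\ell-1}d\Big\}<\frac1{p'}<\frac1{\tilde s}-\frac{\tilde m}d .
\]
\end{rem}

\subsection{Notation}
For a function $f$ on $[0,T]\times\Td$ we set $\|f\|_s:=\sup_t\|f(t)\|_{L^s(\Td)}$. Means, convolutions, $\nabla$ and $\div$ refer to the space variable. The components of a vector field $R$ are $R^1,\dots,R^d$. For $x,y\in\Td$ we denote by $x-y$ a shortest representative in $\R^d$ of their difference.

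\section{Main proposition and proof of the theorem}\label{sec:prop}

Following \cite{MSz1}, we work with smooth solutions $(\rho,u,R)$ of
\begin{equation}\label{eq:defect}
\partial_t\rho+\div(\rho u)=-\div R,\qquad\div u=0,
\end{equation}
and call $R$ the defect. The next proposition removes one of its components.

\begin{prop}\label{prop:main}
Let $p\in[1,\infty)$ and $j\in\{1,\dots,d\}$. Let $(\rho_0,u_0,R_0)$ be a smooth solution of \eqref{eq:defect}, and let $\alpha,\beta,\delta>0$ with $\|R_0^j\|_1\le\alpha\beta$. Then \eqref{eq:defect} has a smooth solution $(\rho_1,u_1,R_1)$ that agrees with $(\rho_0,u_0,R_0)$ at all times $t$ with $R_0(t)=0$ and satisfies
\begin{gather}
\|\rho_1-\rho_0\|_p\le M\alpha,\qquad\|u_1-u_0\|_{p'}\le M\beta,\label{eq:P1}\\
\|R_1-(R_0-R_0^je_j)\|_1\le\delta,\label{eq:P2}
\end{gather}
where $M$ depends only on $d$. Given $\tilde p\ge1$ as in \eqref{eq:range}, we may also require
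\begin{equation}\label{eq:P3}
\|\nabla(u_1-u_0)\|_{\tilde p}\le\delta.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
The function $\partial_t\bar\rho+\div(\bar\rho\bar u)$ has zero mean. Hence
\[
(\rho_0,u_0):=(\bar\rho,\bar u),\qquad R_0:=-\nabla\Delta^{-1}\big[\partial_t\bar\rho+\div(\bar\rho\bar u)\big]
\]
is a smooth solution of \eqref{eq:defect}, and $R_0(t)=0$ for $t\in E$. Let $K:=2^{d+1}(1+\|R_0\|_1)$ and $\eta>0$. Choose exponents $\tilde p_n\geq 1$ satisfying \eqref{eq:range} and increasing to the supremum of all such exponents. (If there are none, ignore \eqref{eq:P3}.)

At step $n\ge0$ we obtain $(\rho_{n+1},u_{n+1},R_{n+1})$ by applying the proposition to $(\rho_n,u_n,R_n)$ with
\[
j\equiv n+1\ (\mathrm{mod}\ d),\quad \alpha=\eta2^{-n/2},\quad\beta=K\eta^{-1}2^{-n/2},\quad\delta=2^{-n},\quad\tilde p=\tilde p_n.
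\]
This is allowed, because the previous steps guarantee that
\begin{equation}\label{eq:decay}
\|R_n^i\|_1\le K2^{-n}\qquad\text{for }i=1,\dots,d.
\end{equation}
Indeed, by \eqref{eq:P2}, step $l$ leaves the treated component with norm at most $2^{-l}$ and increases the norm of each other component by at most $2^{-l}$. For $n<d$ this gives $\|R_n^i\|_1\le\|R_0\|_1+2$. For $n\ge d$ each component was treated in one of the last $d$ steps, so $\|R_n^i\|_1\le\sum_{l=n-d}^{n-1}2^{-l}\le2^{d+1-n}$. In both cases \eqref{eq:decay} follows.

By \eqref{eq:P1}, $\rho_n$ converges in $C_tL^p$ and $u_n$ converges in $C_tL^{p'}$, to limits that satisfy
\[
\|\rho-\bar\rho\|_p\le4M\eta,\qquad\|u-\bar u\|_{p'}\le4MK/\eta.
\]
A small $\eta$ gives (iv), and a large $\eta$ gives (iv$'$). If $\tilde p$ satisfies \eqref{eq:range}, then $\tilde p<p'$ and $\tilde p\le\tilde p_n$ for large $n$, so $u_n\to u$ in $C_tW^{1,\tilde p}$ by \eqref{eq:P3}. For $p=1$ the smooth fields $u_n$ converge uniformly. This proves (i). Since $\rho_nu_n\to\rho u$ and $R_n\to0$ in $C_tL^1$, we get (ii). No step changes the triple at a time $t\in E$, which is (iii).
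\end{proof}

Sections \ref{sec:tools}--\ref{sec:proof} contain the proof of Proposition \ref{prop:main}, whose data are now fixed. The letter $M$ stands for constants depending only on $d$. The letter $C$ stands for constants that may depend on the data, but not on the parameters $\lambda$ and $\kappa$ introduced below.

\section{Technical tools}\label{sec:tools}

\subsection{Antidivergence}
Let $G$ be the gradient of the Green function of the Laplacian on $\Td$, so that $\div(G*f)=f$ for smooth $f$ with zero mean. Since $|G(x)|\le M|x|^{1-d}$, the kernel $G$ is integrable. By the continuity of translations in $L^1$,
\begin{equation}\label{eq:tau}
\tau(h):=\sup_{|y-z|\le h}\|G(\cdot-y)-G(\cdot-z)\|_{L^1(\Td)}\longrightarrow0\qquad\text{as }h\to0.
\end{equation}

\subsection{Two profiles}
Let $B_r\subset\R^d$ be the ball of radius $r$ about the origin. Fix $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. Fix also $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and an index $i\ne j$. The field
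\[
W:=\partial_i(x_i\zeta)\,e_j-\partial_j(x_i\zeta)\,e_i
\]
is divergence-free, is supported in $B_2$, and equals $e_j$ on $B_1$.

\section{The perturbations}\label{sec:pert}

Choose a smooth $\chi:[0,T]\to[0,1]$ with $\chi(t)=0$ if $\|R_0(t)\|_{L^1}\le\delta/4$ and $\chi(t)=1$ if $\|R_0(t)\|_{L^1}\ge\delta/2$. Define the smooth functions
\[
a:=\chi R_0^j,\qquad\sigma:=\sqrt{1+\big(a/(\alpha\beta)\big)^2}.
\]
Because $\|a\|_1\le\alpha\beta$, we have
\begin{equation}\label{eq:sigma}
\sigma\ge1,\qquad|a|\le\alpha\beta\sigma,\qquad\|\sigma\|_1\le2.
\end{equation}
Put $\Lambda:=\exp(T\|\nabla u_0\|_\infty)$. The construction depends on two parameters, the inverse cell size $\lambda\in\N$ and the volume fraction $\kappa>0$. We always assume
\begin{equation}\label{eq:kappa}
\kappa\|\sigma\|_\infty\le(5\Lambda)^{-d}.
\end{equation}
In particular $\kappa\le1$. The speed is
\[
\omega:=\beta\kappa^{-1/p'}\ge\beta .
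\]

\subsection{Moving cells and balls}
Let $X_t$ be the flow of the divergence-free field
\[
v:=u_0+\omega\chi(t)e_j,
\]
with $X_0=\mathrm{id}$, and write $D_t:=\partial_t+v\cdot\nabla$. Since $\omega\ge\beta$,
\begin{equation}\label{eq:Dt}
|D_ta|+|D_t\sigma|\le C\omega.
\end{equation}
The maps $X_t$ preserve volume. Since $\nabla v=\nabla u_0$, Gr\"onwall's lemma shows that $X_t$ and $X_t^{-1}$ are $\Lambda$-Lipschitz, whatever the value of $\omega$.

Divide $\Td$ into $\lambda^d$ cubes of side $1/\lambda$. Let $Q_k(t)$ and $x_k(t)$ be the images under $X_t$ of the $k$-th cube and of its centre. At each time the cells $Q_k(t)$ partition $\Td$, and
\begin{equation}\label{eq:cells}
|Q_k|=\lambda^{-d},\qquad\operatorname{diam}Q_k\le\frac C\lambda,\qquad|x_k-x_l|\ge\frac1{\Lambda\lambda}\quad(k\ne l).
\end{equation}
For smooth $f$ let $\cell f(t):=\int_{Q_k(t)}f(t,x)\,dx$. The change of variables $x=X_t(y)$ shows that $\cell f$ is smooth and that
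\begin{equation}\label{eq:reynolds}
\frac d{dt}\cell f=\cell{D_tf}.
\end{equation}
We attach to the $k$-th cell a ball with centre $x_k(t)$ and radius $r_k(t)$, where
\[
r_k^d:=\kappa\cell\sigma .
\]

\begin{lem}[The radii]\label{lem:radii}
At all times,
\begin{equation}\label{eq:radii}
\frac{\kappa^{1/d}}\lambda\le r_k\le\frac1{5\Lambda\lambda},\qquad|\dot r_k|\le\frac{C\omega}\lambda .
\end{equation}
The balls $B(x_k,2r_k)$ are embedded in $\Td$ and pairwise disjoint, and their total volume is at most $M\kappa$.
\end{lem}

\begin{proof}
The bounds on $r_k$ follow from $\lambda^{-d}\le\cell\sigma\le\|\sigma\|_\infty\lambda^{-d}$ and \eqref{eq:kappa}. By \eqref{eq:reynolds} and \eqref{eq:Dt},
\[
\frac{|\dot r_k|}{r_k}=\frac{|\cell{D_t\sigma}|}{d\,\cell\sigma}\le C\omega .
\]
We have $2r_k<1/2$ and $2r_k+2r_l<1/(\Lambda\lambda)$, so the balls are embedded and, by \eqref{eq:cells}, disjoint. Finally $\sum_kr_k^d=\kappa\int\sigma\le2\kappa$.
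\end{proof}

\subsection{Definition of the perturbations}
Set
\[
\varphi_k(t,x):=r_k^{-d}\,\varphi\Big(\frac{x-x_k}{r_k}\Big),\qquad Sf:=\sum_k\cell f\,\varphi_k .
\]
The operator $S$ moves the mass of $f$ in each cell into the corresponding ball. It preserves the mean, and $\|Sf\|_1\le\|f\|_1$. We define $\rho_1:=\rho_0+\theta$ and $u_1:=u_0+w$, where
\begin{equation}\label{eq:pert}
\theta:=\frac{Sa-a}\omega,\qquad w:=\omega\chi\sum_kW\Big(\frac{x-x_k}{r_k}\Big).
\end{equation}
Both perturbations are smooth, $\theta$ has zero mean, and $\div w=0$. By Lemma \ref{lem:radii},
\begin{equation}\label{eq:onball}
u_1=v\quad\text{on the support of each }\varphi_k .
\end{equation}

\subsection{Estimates on the perturbations}

\begin{lem}[Size of $\theta$]\label{lem:theta}
We have $\|\theta\|_p\le M\alpha$.
\end{lem}

\begin{proof}
By \eqref{eq:sigma}, \eqref{eq:kappa} and the definition of $r_k$,
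\begin{equation}\label{eq:height}
|\cell a|\,r_k^{-d}\le\alpha\beta/\kappa,\qquad|a|\le\alpha\beta/\kappa .
\end{equation}
The $\varphi_k$ have disjoint supports, so $\|Sa-a\|_\infty\le M\alpha\beta/\kappa$. Also $\|Sa-a\|_1\le2\alpha\beta$. Interpolating, $\|Sa-a\|_p\le M\alpha\beta\kappa^{-1/p'}=M\alpha\omega$.
\end{proof}

\begin{lem}[Size of $w$]\label{lem:w}
For every $s\in[1,\infty]$,
\[
\|w\|_s\le M\beta\,\kappa^{1/s-1/p'},\qquad\|\nabla w\|_s\le M\beta\lambda\,\kappa^{1/s-1/p'-1/d}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:radii} we have $|w|\le M\omega$ and $|\nabla w|\le M\omega\lambda\kappa^{-1/d}$, and $w(t)$ is supported in a set of measure at most $M\kappa$.
\end{proof}

\section{The new defect field}\label{sec:defect}

\subsection{Definition of $R_1$}
Let
\[
g:=\frac{D_ta}\omega,\qquad b_k(t,x):=u_0(t,x)-u_0(t,x_k)-\dot r_k\,\frac{x-x_k}{r_k},
\]
and define the smooth fields
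\[
R^{\rm cell}:=G*(Sg-g),\qquad
R^{\rm ball}:=\frac1\omega\sum_k\cell a\,\varphi_kb_k,\qquad
R^{\rm lin}:=\Big(\rho_0-\frac a\omega\Big)w .
\]
The new defect is
\begin{equation}\label{eq:R1}
R_1:=R_0-\chi^2R_0^je_j-R^{\rm cell}-R^{\rm ball}-R^{\rm lin}.
\end{equation}

\begin{lem}[The equation]\label{lem:eq}
The triple $(\rho_1,u_1,R_1)$ solves \eqref{eq:defect}.
\end{lem}

\begin{proof}
Differentiating the definition of $\varphi_k$ gives
\[
\partial_t\varphi_k=-\div\Big[\varphi_k\Big(\dot x_k+\dot r_k\,\frac{x-x_k}{r_k}\Big)\Big].
\]
On the support of $\varphi_k$, \eqref{eq:onball} yields $u_1-\dot x_k=v(t,x)-v(t,x_k)=u_0(t,x)-u_0(t,x_k)$. Hence $\partial_t\varphi_k+\div(\varphi_ku_1)=\div(\varphi_kb_k)$. Together with \eqref{eq:reynolds}, this gives
\[
\partial_t(Sa)+\div\big((Sa)u_1\big)=\omega\,Sg+\omega\div R^{\rm ball}.
\]
On the other hand $u_1=v+w-\omega\chi e_j$ and $\div v=0$, so
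\[
\partial_ta+\div(au_1)=\omega g+\div(aw-\omega\chi ae_j).
\]
We subtract the two identities and divide by $\omega$. Since $Sg-g$ has zero mean, it equals $\div R^{\rm cell}$, and we obtain
\[
\partial_t\theta+\div(\theta u_1)=\div\Big(\chi^2R_0^je_j+R^{\rm cell}+R^{\rm ball}-\frac a\omega\,w\Big).
\]
Adding $\partial_t\rho_0+\div(\rho_0u_1)=\div(\rho_0w-R_0)$ proves the lemma.
\end{proof}

\subsection{Estimates on the defect}

\begin{lem}[The three errors]\label{lem:errors}
We have
\[
\|R^{\rm cell}\|_1\le C\,\tau(C/\lambda),\qquad\|R^{\rm ball}\|_1\le C/\lambda,\qquad\|R^{\rm lin}\|_1\le C\kappa^{1/p}.
\]
\end{lem}

\begin{proof}
Since $\int\varphi_k=1$, at each fixed time
\[
R^{\rm cell}=\sum_k\int_{Q_k}\int_{\Td}g(y)\,\varphi_k(z)\,\big[G(\cdot-z)-G(\cdot-y)\big]\,dz\,dy .
\]
If $y\in Q_k$ and $\varphi_k(z)\ne0$, then $|y-z|\le C/\lambda$ by \eqref{eq:cells} and \eqref{eq:radii}. Moreover $|g|\le C$ by \eqref{eq:Dt}. Taking $L^1$ norms inside the integrals gives the first bound.

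On the support of $\varphi_k$ we have $|b_k|\le\|\nabla u_0\|_\infty r_k+|\dot r_k|\le C\omega/\lambda$. Therefore $\|R^{\rm ball}\|_1\le C\|a\|_1/\lambda$, which is the second bound.

Finally $|\rho_0-a/\omega|\le C$, and $\|w\|_1\le M\beta\kappa^{1/p}$ by Lemma \ref{lem:w}.
\end{proof}

\section{Proof of the main proposition}\label{sec:proof}

By Lemma \ref{lem:eq}, $(\rho_1,u_1,R_1)$ is a smooth solution of \eqref{eq:defect}. If $R_0(t)=0$, then $\chi$ vanishes near $t$. So do $a$, $g$, $\theta$, $w$ and the three errors, and the triple is unchanged at time $t$. The bounds \eqref{eq:P1} are Lemma \ref{lem:theta} and Lemma \ref{lem:w} with $s=p'$.

The choice of $\chi$ gives $\|(1-\chi^2)R_0^j\|_1\le\delta/2$. Thus \eqref{eq:R1} and Lemmas \ref{lem:errors} and \ref{lem:w} yield
\begin{align*}
\|R_1-(R_0-R_0^je_j)\|_1&\le\frac\delta2+C\,\tau(C/\lambda)+\frac C\lambda+C\kappa^{1/p},\\
\|\nabla w\|_{\tilde p}&\le M\beta\lambda\,\kappa^{1/p+1/\tilde p-1-1/d}.
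\end{align*}
Using \eqref{eq:tau}, we first fix $\lambda$ so that $C\tau(C/\lambda)+C/\lambda\le\delta/4$. The last exponent of $\kappa$ is positive precisely under \eqref{eq:range}. Hence \eqref{eq:P2} and \eqref{eq:P3} hold for all sufficiently small $\kappa$. This proves Proposition \ref{prop:main}, and with it Theorems \ref{thm:main} and \ref{thm:nonuniq}. \qed

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We add $L\rho$ to the left-hand side of the first equation in \eqref{eq:defect} and keep the perturbations \eqref{eq:pert}. Write $L=c+\div\tilde L$, where $c$ is a constant and $\tilde L$ has order at most $\ell-1$. Since $\theta$ has zero mean,
\[
L\theta=\div R^L,\qquad R^L:=c\,G*\theta+\tilde L\theta .
\]
So Lemma \ref{lem:eq} remains true once $R^L$ is subtracted from \eqref{eq:R1}. The new term vanishes at the times when $\theta$ does, and $\|R^L\|_1\le C\|\theta\|_{C_tW^{\ell-1,1}}$.

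Fix $\lambda$ as in Section \ref{sec:proof}. The functions $Sa/\omega$ and $w$ are supported in a set of measure at most $M\kappa$. Their heights are at most $C\kappa^{-1/p}$, by \eqref{eq:height}, and $C\kappa^{-1/p'}$, respectively. By \eqref{eq:radii}, each space derivative costs at most a factor $\lambda\kappa^{-1/d}$. Accounting also for the term $a/\omega$ in $\theta$, we get
\begin{align*}
\|\theta\|_{C_tW^{m,s}}&\le C_{\lambda,m}\big(\kappa^{1/s-1/p-m/d}+\kappa^{1/p'}\big),\\
\|w\|_{C_tW^{m,s}}&\le C_{\lambda,m}\,\kappa^{1/s-1/p'-m/d}.
\end{align*}
For the pairs $(m,s)$ allowed in Theorem \ref{thm:ext}, these norms tend to zero with $\kappa$. The hypothesis $1/p'>(\ell-1)/d$ says that $(\ell-1,1)$ is allowed for $\theta$, so $\|R^L\|_1\to0$ as well. Hence Proposition \ref{prop:main} holds for the new equation, and any finite number of the allowed norms of $\theta$ and $w$ can be made smaller than $\delta$.

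Enumerate the allowed norms with rational $s$; each allowed norm is dominated by one of these. We run the iteration of Section \ref{sec:prop}, starting from
\[
R_0:=-\nabla\Delta^{-1}\big[\partial_t\bar\rho+\div(\bar\rho\bar u)+L\bar\rho\big],
\]
and at step $n$ we make the first $n$ norms on the list smaller than $2^{-n}$. Then $\rho_n$ and $u_n$ converge in all the stated spaces, and $L\rho_n\to L\rho$ in the sense of distributions. The rest of the argument is unchanged. \qed

\end{document}
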